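\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sc}{\mathcal S_g}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\hE}{\hat E}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Static charged bodies without symmetry]
{Mass, charge and radius of static bodies without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For static charged bodies in general relativity that obey a two-sided bound on the sum of the pressures, we prove that Andr\'easson's sharp inequality between mass, charge and radius holds without any symmetry, the radius being defined by the electric potential. The result is obtained in all dimensions, and bodies close to equality are shown to be close to thin shells.
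\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to bound the mass of a static charged body of arbitrary shape in terms of its charge and its size.

We start with notation and definitions. Let $(M^n,g)$ be a connected Riemannian manifold without boundary, $n\ge3$. Its Ricci tensor and scalar curvature are written $\Ric$ and $\Sc$, and $\omega_{n-1}$ is the volume of the standard metric $h_0$ on $\mathbb S^{n-1}$. The notation $f=O_k(|x|^{-\tau})$ means that $\p^jf=O(|x|^{-\tau-j})$ for $0\le j\le k$.

\begin{definition}\label{d-AF}
A complete manifold $(M^n,g)$ is \emph{asymptotically flat} (AF) if the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^n$, if in these coordinates
$$
g_{ij}-\delta_{ij}=O_2(|x|^{-\tau})\quad\text{for some }\tau>\tfrac{n-2}{2},
$$
and if $\Sc$ is integrable.
\end{definition}

The ADM mass \cite{ADM,Bartnik} of such a manifold is
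$$
\m=\frac1{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}(g_{ij,i}-g_{ii,j})\frac{x^j}{r},
$$
where $S_r=\{|x|=r\}$ has outward unit normal $\nu$. We normalize the volume element and the flux at infinity of a vector field $Y$ by
$$
dV=\frac{dv_g}{(n-2)\omega_{n-1}},\qquad
\F(Y)=\frac1{(n-2)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}\la Y,\nu\ra .
$$

\begin{definition}\label{d-body}
Let $(M^n,g)$ be AF, and let $N>0$ and $\psi$ be smooth functions such that $N-1$ and $\psi$ are $O_2(|x|^{-\tau})$. Put $E=-N^{-1}\nabla\psi$. Define a function $\varrho$ and a symmetric tensor $P$ by
\begin{align}
\Ric-\frac{\nabla^2N}{N}&=8\pi\Big(P+\frac{\varrho-\tr P}{n-1}\,g\Big)+\frac{|E|^2g-(n-1)E\otimes E}{n-2},\label{e-ein1}\\
\frac{\Delta N}{N}&=\frac{8\pi}{n-1}\big((n-2)\varrho+\tr P\big)+|E|^2 .\label{e-ein2}
\end{align}
We call $(M^n,g,N,\psi)$ a \emph{static charged body} if $\varrho$, $P$ and $\dv E$ vanish outside a nonempty compact set $B$. Its \emph{charge} is $Q=\F(E)$.
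\end{definition}

These are the Einstein--Maxwell equations for the spacetime $-N^2dt^2+g$, with electric potential $\psi$ and with matter of energy density $\varrho$ and stress $P$. In our units the Reissner--Nordstr\"om solution is
\begin{equation}\label{e-RN}
g=\frac{dr^2}{N^2}+r^2h_0,\qquad N^2=1-\frac{2\m}{r^{n-2}}+\frac{Q^2}{r^{2n-4}},\qquad \psi=\frac{Q}{r^{n-2}} .
\end{equation}
No equation of state is assumed. The only condition on the matter is that, for a constant $w\ge1$,
\begin{equation}\label{e-energy}
-\varrho\le\frac{\tr P}{n-2}\le w\varrho .
\end{equation}
The first inequality is the strong energy condition for static observers. The second holds with $w=\frac n{n-2}$ under the dominant energy condition. For $n=3$ and $w=1$, \eqref{e-energy} reads $|\tr P|\le\varrho$, which is true of Vlasov matter, for instance.

The size of a body is measured by an equipotential surface that encloses it.

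\begin{definition}\label{d-radius}
Suppose $\psi>0$ on $\p B$, and let $0<q\le\min_{\p B}\psi$. Put
$$
K=B\cup\{\psi\ge q\},\qquad \Sigma=\p K,\qquad R=\Big(\frac Qq\Big)^{\frac1{n-2}} .
$$
We call $R$ the \emph{radius} of $\Sigma$. (Lemma \ref{l-measures} shows that $Q>0$.)
\end{definition}

Since $\psi=q$ on $\Sigma$, the number $R^{n-2}$ is the electrostatic capacitance of $K$. If $\p B$ is itself equipotential, as for a conductor, one may take $K=B$. In spherical symmetry $R$ is the area radius of $\Sigma$, by \eqref{e-RN}. No assumption is made on the topology or the regularity of $\Sigma$.

Our proofs rely on two known facts about the mass.

\begin{thm}\label{t-known}
Let $(M^n,g)$ be AF.
\begin{enumerate}
\item[(i)] With $G=\Ric-\frac12\Sc\, g$ and $X=x^i\p_i$,
$$
\m=-\frac1{(n-1)(n-2)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}G(X,\nu).
$$
\item[(ii)] If $\Sc\ge0$, then $\m\ge0$.
\end{enumerate}
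\end{thm}

Part (i) goes back to \cite{AH} and is proved in \cite{Herzlich,MT}; we use it as stated in \cite[Theorem 1.1(i)]{MTX}. Part (ii) is the positive mass theorem, due to Schoen and Yau \cite{SY,Schoen} for $n\le7$ and to Witten \cite{Witten} for spin manifolds. For arbitrary dimension see Brendle and Wang \cite{BW}, together with the usual reduction to conformally flat ends \cite[Chapter 3]{Lee}.

We can now state the main results.

\begin{thm}\label{t-main}
Let $(M^n,g,N,\psi)$ be a static charged body satisfying \eqref{e-energy}, and let $q$, $\Sigma$, $R$ be as in Definition \ref{d-radius}. Then $q<1$, and there is $N_0\in(0,1)$ with
$$
N_0^2=1-\frac{2\m}{R^{n-2}}+\frac{Q^2}{R^{2n-4}} .
$$
Moreover, the following hold.
\begin{enumerate}
\item[(a)] We have
\begin{equation}\label{e-main}
\max_\Sigma N\ \ge\ N_0\ >\ \frac{1+w-\sqrt{w^2+(1+2w)q^2}}{1+2w}.
\end{equation}
\item[(b)] If $n=3$ and $|\tr P|\le\varrho$, then
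\begin{equation}\label{e-Andreasson}
\sqrt\m<\frac{\sqrt R}3+\sqrt{\frac R9+\frac{Q^2}{3R}} .
\end{equation}
\item[(c)] The charge-to-mass ratio satisfies
$$
\Big|1-\frac{Q^2}{\m^2}\Big|\le\frac{4(1+w)^2N_0^2}{(1-N_0^2)^2}.
$$
\end{enumerate}
\end{thm}

The bound on $N_0$ in \eqref{e-main} is a restriction only when $Q<\m$, that is, when $N_0<1-q$. In that case define $w_*$ by
\begin{equation}\label{e-wstar}
1+w_*=\frac{1-q^2-N_0^2}{2N_0(1-N_0)},
\end{equation}
and define a function $\bar N$ on $M$ by
$$
\bar N=N_0\ \text{ on }K,\qquad \bar N=\Big(1-\frac{2\m}Q\psi+\psi^2\Big)^{\frac12}\ \text{ on }M\setminus K .
$$
Consider the thin spherical shell with flat interior that has the same $\m$, $Q$ and $R$. Its lapse depends on its potential in the way that $\bar N$ depends on $\psi$, and $w_*$ is its ratio $\tr P/((n-2)\varrho)$.

\begin{thm}\label{t-shell}
\begin{enumerate}
\item[(I)] Under the assumptions of Theorem \ref{t-main}, suppose $Q<\m$. Then $0<w_*<w$ and
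\begin{equation}\label{e-stab}
\int_M|\nabla(N-\bar N)|^2\,dV\le\frac{\m\,(w-w_*)}{w_*(1+w_*)} .
\end{equation}
\item[(II)] Let $w\ge1$ and $0<q<1$. Every number less than $1-q$ and greater than the right side of \eqref{e-main} is the value $N_0$ of some static charged body that satisfies \eqref{e-energy} and has $\psi=q$ on $\p B$. In particular, \eqref{e-main} and \eqref{e-Andreasson} are sharp.
\end{enumerate}
\end{thm}

Some remarks on these theorems are in order.

\begin{remark}
Buchdahl \cite{Buchdahl} proved $2\m/R\le8/9$ for static fluid balls whose density does not increase outwards. Andr\'easson \cite{A1} replaced these hypotheses by a bound on $\tr P/\varrho$; another proof is due to Karageorgis and Stalker \cite{KS}. The corresponding problem for charged spheres (see \cite{GR}) was solved by Andr\'easson \cite{A2}, who obtained the non-strict form of \eqref{e-Andreasson}. Versions with a cosmological constant and in higher dimensions are in \cite{ABM,Wright}. These works all assume spherical symmetry and argue with ordinary differential equations in the area radius. As far as we know, Theorem \ref{t-main} is the first sharp bound of this kind for charged bodies without symmetry. It also covers $w>1$, a case left aside in \cite{A2}.
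\end{remark}

\begin{remark}
The hypotheses of \cite{A2} are not the same as ours. There the radial pressure is nonnegative, $\tr P$ has no lower bound, and the inequality is also proved at interior radii. We allow pressures of either sign, but we need the lower bound in \eqref{e-energy}. Both results apply to smooth spherical bodies with nonnegative pressures, the class for which sharpness is discussed in \cite{A2}. Definition \ref{d-radius} applies whenever the charge density has one sign and is not identically zero, by the maximum principle and after replacing $\psi$ by $-\psi$ if necessary. We do not treat bodies on whose boundary $\psi$ changes sign.
\end{remark}

\begin{remark}
It is left open in \cite{A2}, even in spherical symmetry, whether thin shells are the only configurations that saturate \eqref{e-Andreasson}. Theorem \ref{t-shell}(I) shows that this is so for smooth bodies satisfying \eqref{e-energy}, in the following sense. Write $\varepsilon^2$ for the right side of \eqref{e-stab}. Equality in \eqref{e-main} for $N_0$ corresponds to $w_*=w$, that is, to $\varepsilon=0$. If $f$ is Lipschitz and vanishes outside $K$, then integration by parts gives
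$$
\Big|\int_Kf\,\Delta N\,dV\Big|\le\varepsilon\Big(\int_K|\nabla f|^2dV\Big)^{\frac12}.
$$
So the Komar mass $\Delta N\,dV\ge0$ of $K$ concentrates on $\Sigma$ as $\varepsilon\to0$. In the setting of \cite{A2}, $n=3$ and $g=e^{2\Lambda}dr^2+r^2h_0$ with $\Lambda\ge0$. Taking $f$ piecewise linear in $r$, we see that the Komar mass of $\{r\le(1-\eta)R\}$ is at most $\varepsilon\sqrt{R/\eta}$, for $0<\eta<1$. The fluid spheres of \cite{LZan} also approach equality, but only as the central pressure becomes infinite, and they violate \eqref{e-energy}.
\end{remark}

\begin{remark}
Lemos and Zaslavskii \cite{LZas} have argued that a static body with bounded stresses can approach its own horizon only in the extremal limit. Since $N_0\le\max_\Sigma N$, Theorem \ref{t-main}(c) is a quantitative statement of this kind which needs no symmetry.
\end{remark}

\begin{remark}
The idea of applying the positive mass theorem after a conformal change built from the lapse is due to Bunting and Masood-ul-Alam \cite{BM}. It was adapted to electric fields in \cite{MuA} and to fluids in \cite{BS}. We use instead the factor that makes $g$ scalar flat, as in \cite{SY}, and bound its energy from below by means of a trial vector field, as in Thomson's principle. This vector field is built from the conformal factor of \cite{MuA}, evaluated on \eqref{e-RN}. The difficulty is that, without symmetry, $N$ is not a function of $\psi$. We show that the resulting errors are quadratic in $N-\bar N$, and we absorb those of unfavourable sign with an energy identity and a Hardy type inequality (Lemmas \ref{l-identity} and \ref{l-hardy}).
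\end{remark}

Section 2 contains the proofs of Theorem \ref{t-main} and Theorem \ref{t-shell}(I). The examples for Theorem \ref{t-shell}(II) are constructed in Section 3.

\section{Mass bounds for static charged bodies}

In this section $(M^n,g,N,\psi)$, $q$, $K$ and $\Sigma$ are as in Theorem \ref{t-main}, and $U=M\setminus K$. After decreasing $\tau$ we may assume $\tau<n-2$. The trace of \eqref{e-ein1}, combined with \eqref{e-ein2}, gives
\begin{equation}\label{e-scal}
\Sc=16\pi\varrho+\frac{n-1}{n-2}|E|^2 .
\end{equation}
Condition \eqref{e-energy} forces $\varrho\ge0$. Hence \eqref{e-ein2} and \eqref{e-scal} imply
\begin{equation}\label{e-pointwise}
\begin{aligned}
0\le\frac{1}{2(1+w)}\frac{\Delta N}N&\le\frac{n-2}{4(n-1)}\Sc&&\text{on }M,\\
\frac14|E|^2=\frac14\frac{\Delta N}N&=\frac{n-2}{4(n-1)}\Sc&&\text{on }U.
\end{aligned}
\end{equation}
The first line is where $w\ge1$ is used.

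For a bounded vector field $Y$, let $\Div Y$ be its divergence in the sense of distributions with respect to $dV$. Suppose that $\Div Y$ is a finite measure, and that near infinity $Y$ is smooth and $O(|x|^{-1-\tau})$. Let $f$ be Lipschitz, with $f-f_\infty=O_1(|x|^{-\tau})$ for a constant $f_\infty$. Mollifying $f$ and using $2\tau>n-2$, we obtain
\begin{equation}\label{e-parts}
\int_M\la Y,\nabla f\ra\,dV+\int_Mf\,d(\Div Y)=f_\infty\F(Y).
\end{equation}
Integrals are over $M$ unless another domain is shown.

The proof is divided into several lemmas. The first is the classical equality of the Komar and ADM masses \cite{Beig}. Under our decay assumptions it follows quickly from Theorem \ref{t-known}(i); compare \cite{HMM}.

\begin{lma}\label{l-komar}
$\F(\nabla N)=\m$.
\end{lma}

\begin{proof}
Near infinity, $|E|^2$, $\Sc$ and $\Delta N$ are $O(|x|^{-2-2\tau})$. So by \eqref{e-ein1},
$$
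G_{ij}=\p_i\p_jN-(\Delta_eN)\delta_{ij}+O(|x|^{-2-2\tau}),
$$
where $\Delta_e$ is the Euclidean Laplacian. On $S_r$ we have $\Delta_e=\p_r^2+\frac{n-1}r\p_r+\Delta_{S_r}$. Therefore
$$
\int_{S_r}G(X,\nu)=-(n-1)\int_{S_r}\la\nabla N,\nu\ra+O(r^{n-2-2\tau}),
$$
and Theorem \ref{t-known}(i) gives the result.
\end{proof}

Let $v=q-\psi$ on $U$ and $v=0$ on $K$. Since $\psi=q$ on $\Sigma$, the function $v$ is Lipschitz. On $U$ it is positive and satisfies $\dv(N^{-1}\nabla v)=0$. It tends to $q$ at infinity, so $0\le v\le q$ by the maximum principle. The vector field
$$
\hE=N^{-1}\nabla v
$$
equals $E$ on $U$ and vanishes almost everywhere on $K$. Define
$$
\sigma=\Div\hE,\qquad \gamma=N|\hE|^2\,dV,\qquad \mu=\mathbf 1_K\,\Delta N\,dV .
$$
By \eqref{e-pointwise}, $\mu\ge0$ and
\begin{equation}\label{e-divN}
\Div\nabla N=\mu+\gamma .
\end{equation}

\begin{lma}\label{l-measures}
The distribution $\sigma$ is a nonnegative measure supported on $\Sigma$, and for $f\in C^1([0,q])$,
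\begin{equation}\label{e-divE}
\Div\big(f(v)\hE\big)=f(0)\,\sigma+f'(v)\,\gamma .
\end{equation}
Moreover $Q>0$, the number $k=\m/Q-q$ is nonnegative, and for continuous $f$,
\begin{equation}\label{e-totals}
\sigma(M)=Q,\qquad \int f(v)\,d\gamma=Q\int_0^qf(s)\,ds,\qquad \mu(M)=kQ .
\end{equation}
\end{lma}

\begin{proof}
If $s\in(0,q)$ is a regular value of $v$, the divergence of $N^{-1}\nabla(v-s)_+$ is a nonnegative measure on $\{v=s\}$. These vector fields converge to $\hE$ in $L^1_{\rm loc}$ as $s\to0$, so $\sigma\ge0$. Clearly $\sigma$ vanishes on $U$ and in the interior of $K$. Formula \eqref{e-divE} is the product rule, since $\la\nabla v,\hE\ra=N|\hE|^2$.

Integrating \eqref{e-divE} gives the first two identities in \eqref{e-totals}. In particular $qQ=\gamma(M)>0$. By \eqref{e-divN} and Lemma \ref{l-komar}, $0\le\mu(M)=\m-qQ=kQ$.
\end{proof}

For $s\in[0,q]$ put
$$
W(s)=(s+k)^2+1-\frac{\m^2}{Q^2}.
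$$
Then $W$ is increasing, $W(q)=1$, and
\begin{equation}\label{e-W0}
W(0)=1-q^2-2kq=1-\frac{2\m}{R^{n-2}}+\frac{Q^2}{R^{2n-4}} .
\end{equation}
Define
$$
\ell=N^2-W(v),\qquad J=\frac{\nabla\ell}{2N}=\nabla N-(v+k)\hE .
$$
We have $\ell=O_1(|x|^{-\tau})$. By \eqref{e-divN}, \eqref{e-divE} and Lemma \ref{l-komar},
\begin{equation}\label{e-divJ}
\Div J=\mu-k\sigma,\qquad \F(J)=\m-(q+k)Q=0 .
\end{equation}

The next lemma says that $\ell$ has mean value zero on every equipotential surface.

\begin{lma}\label{l-mean}
For every continuous function $f$ on $[0,q]$,
$$
\int\ell\,d\sigma=0,\qquad \int f(v)\,\ell\,d\gamma=0 .
$$
Consequently $W(0)=N_0^2$ for some $N_0$ with $0<N_0\le\max_\Sigma N$, and $q^2+N_0^2\le1$.
\end{lma}

\begin{proof}
Let $\varphi\in C^2([0,q])$ with $\varphi(0)=0$. Apply \eqref{e-parts} to $J$ and $\varphi(v)$. Since $\varphi(v)=0$ on $K$, \eqref{e-divJ} gives
$$
0=2\int\varphi'(v)\la J,\nabla v\ra\,dV=\int\varphi'(v)\la\hE,\nabla\ell\ra\,dV .
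$$
Now apply \eqref{e-parts} to $\varphi'(v)\hE$ and $\ell$. By \eqref{e-divE},
$$
\varphi'(0)\int\ell\,d\sigma+\int\varphi''(v)\,\ell\,d\gamma=0 .
$$
As $\varphi'(0)$ and $\varphi''$ are arbitrary, both identities follow. The first one says that $W(0)=Q^{-1}\int N^2d\sigma$, which is positive and at most $\max_\Sigma N^2$. The last assertion follows from \eqref{e-W0}.
\end{proof}

For $t\ge0$ and a smooth function $\phi$ with $\phi-1=O_1(|x|^{-\tau})$, let
$$
\En_t(\phi)=\int|\nabla\phi|^2dV+\frac14\int\frac{\phi^2}N\,d\gamma+\frac1{2(1+t)}\int\frac{\phi^2}N\,d\mu .
$$

\begin{lma}\label{l-upper}
There is such a function $\phi$ with $\En_w(\phi)\le\m/2$.
\end{lma}

\begin{proof}
By \eqref{e-scal}, $\Sc\ge0$ and $\Sc=O_1(|x|^{-2-2\tau})$. The standard linear theory on AF manifolds (see \cite{Bartnik,Lee}) gives a positive solution of
$$
\Delta\phi=\frac{n-2}{4(n-1)}\Sc\,\phi,\qquad \phi-1=O_2(|x|^{-\tau}).
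$$
The metric $\phi^{4/(n-2)}g$ is AF and scalar flat, and its mass is $\m-2\F(\nabla\phi)$. By \eqref{e-pointwise}, \eqref{e-parts} and Theorem \ref{t-known}(ii),
$$
\En_w(\phi)\le\int\Big(|\nabla\phi|^2+\frac{n-2}{4(n-1)}\Sc\,\phi^2\Big)dV=\F(\nabla\phi)\le\frac\m2 . \qedhere
$$
\end{proof}

It remains to bound the energy from below. In Lemmas \ref{l-identity}--\ref{l-lower} we assume $Q<\m$. Put
$$
\beta=\Big(\frac{\m^2}{Q^2}-1\Big)^{\frac12},\qquad N_*(s)=\sqrt{W(s)}=\sqrt{(s+k)^2-\beta^2}.
$$
Then $k>\beta>0$ and
\begin{equation}\label{e-Nstar}
N_*(0)=N_0,\qquad N_*(q)=1,\qquad N_*N_*'=s+k,\qquad N_*''=-\beta^2N_*^{-3}.
\end{equation}
A function of $s$ will be regarded as a function on $M$ by setting $s=v$; thus $N_*$ becomes $\bar N$. Let
$$
u=N-N_*=O_1(|x|^{-\tau}).
$$
Then
\begin{equation}\label{e-u}
\ell=2N_*u+u^2,\qquad J=\nabla u+N_*'\,u\,\hE .
\end{equation}
We abbreviate
$$
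A=\int|\nabla u|^2dV,\qquad D=\frac{\beta^2}2\int\frac{u^2}{N_*^3}\,d\gamma .
$$

\begin{lma}\label{l-identity}
$\displaystyle\int u\,d\mu=-A-D$.
\end{lma}

\begin{proof}
Apply \eqref{e-parts} to $J$ and $u$. By \eqref{e-divJ} and \eqref{e-u},
$$
\int u\,d\mu=k\int u\,d\sigma-A-\int N_*'\,u\la\hE,\nabla u\ra\,dV .
$$
Apply \eqref{e-parts} to $N_*'\hE$ and $u^2/2$. By \eqref{e-divE} and \eqref{e-Nstar},
$$
-\int N_*'\,u\la\hE,\nabla u\ra\,dV=\frac k{2N_0}\int u^2d\sigma-D .
$$
The two integrals against $\sigma$ add up to $\frac k{2N_0}\int\ell\,d\sigma$, which is zero by Lemma \ref{l-mean}.
\end{proof}

\begin{lma}\label{l-hardy}
$\displaystyle\int(N_*')^2u^2|\hE|^2dV\le A$.
\end{lma}

\begin{proof}
Let $s\in(0,q)$ be a regular value of $v$. Choose a compact interval in $(-W(s),\infty)$ that contains $0$ and all values of $\ell$ on the compact hypersurface $\{v=s\}$. Let $\kappa$ be a smooth nondecreasing function on $\R$ such that, on this interval,
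$$
\kappa(t)=1-\frac{N_*(s)}{\sqrt{W(s)+t}} .
$$
Then $\kappa(0)=0$, and $\kappa(\ell)=u/N$ on $\{v=s\}$. The field $J$ is divergence free on $\{v>s\}$, and $\kappa(\ell)J=O(|x|^{-1-2\tau})$ has no flux at infinity. Hence
$$
\int_{\{v=s\}}\frac uN\Big\la J,\frac{\nabla v}{|\nabla v|}\Big\ra=-2\int_{\{v>s\}}\kappa'(\ell)\,N|J|^2dv_g\le0 .
$$
Multiply by $N_*'(s)>0$ and integrate in $s$. By Sard's theorem and the coarea formula,
$$
\int\la J,N_*'\,u\,\hE\ra\,dV\le0 .
$$
Since $\nabla u=J-N_*'u\hE$ by \eqref{e-u}, it follows that
$$
A\ge\int|J|^2dV+\int(N_*')^2u^2|\hE|^2dV . \qedhere
$$
\end{proof}

Next we construct the functions that enter the trial vector field. Introduce a variable $\xi$ by
$$
s+k=\beta\cosh\xi,\qquad N_*(s)=\beta\sinh\xi .
$$
As $s$ runs over $[0,q]$, $\xi$ runs over an interval $[\xi_0,\xi_1]$ with $0<\xi_0<\xi_1$, and $d\xi/ds=1/N_*$. With $y=\frac12(\xi+\xi_1)$ and $y_0=\frac12(\xi_0+\xi_1)$, define
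$$
\theta=\beta\sinh y,\qquad \Theta=\frac\beta2\cosh y,\qquad a=\frac{\Theta(0)}k=\frac{\cosh y_0}{2\cosh\xi_0}.
$$
We regard $\theta$ and $\Theta$ as functions of $s$, and a prime denotes $d/ds$. Then
\begin{equation}\label{e-theta}
\theta'=\frac\Theta{N_*},\qquad \Theta'=\frac\theta{4N_*},\qquad \theta(q)=1,\qquad \Theta(q)=\frac\m{2Q}.
\end{equation}
(One has $4\theta^2=(1+N_*)^2-(q-s)^2$, which identifies $\theta$ with the conformal factor of \cite{MuA}.) Finally, put
$$
h=\Theta-a(s+k),\qquad c=4(\Theta')^2-2a\Theta'+a^2 .
$$
Note that $h(0)=0$ and $h(q)Q=(\frac12-a)\m$.

\begin{lma}\label{l-model}
The following hold.
\begin{enumerate}
\item[(i)] $a>\frac12$, $w_*>0$ and $\theta(0)=2(1+w_*)aN_0$.
\item[(ii)] $|h|\le aN_*N_*'$.
\item[(iii)] $h^2-cN_*^2\le a^2\beta^2$.
\item[(iv)] $\displaystyle a(1-a)\m+(1+2w_*)a^2N_0kQ+Q\int_0^q\Big(cN_*+\frac{h^2}{N_*}\Big)ds=\frac\m2$.
\end{enumerate}
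\end{lma}

\begin{proof}
(i) Since $y_0>\xi_0$, we have $a>\frac12$. By \eqref{e-wstar} and \eqref{e-W0},
$$
1+w_*=\frac k{N_0}\cdot\frac q{1-N_0}=\coth\xi_0\cdot\frac{\cosh\xi_1-\cosh\xi_0}{\sinh\xi_1-\sinh\xi_0}=\frac{\tanh y_0}{\tanh\xi_0}>1 .
$$
The last quotient is also equal to $\theta(0)/(2aN_0)$.

(ii) Let $t=\xi-\xi_0\ge0$. Then $\cosh y\le e^{t/2}\cosh y_0$ and $\cosh\xi\ge\cosh t\cosh\xi_0$. Hence
$$
0<\frac\Theta{a(s+k)}=\frac{\cosh y\,\cosh\xi_0}{\cosh y_0\,\cosh\xi}\le\frac{e^{t/2}}{\cosh t}\le2 ,
$$
and so $|h|\le a(s+k)=aN_*N_*'$.

(iii) By \eqref{e-theta}, $cN_*^2=\frac14\theta^2-\frac12a\theta N_*+a^2N_*^2$. Therefore
$$
h^2-cN_*^2=\beta^2\Big[\frac14+a^2-a\Big(\cosh y\cosh\xi-\frac12\sinh y\sinh\xi\Big)\Big].
$$
The expression in round brackets is at least $\cosh(y-\xi)\ge1$, and $a>\frac14$. This proves (iii).

(iv) Let $\Xi=\theta\Theta-2a\Theta N_*+a^2(s+k)N_*$. By \eqref{e-Nstar} and \eqref{e-theta},
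$$
\Xi'=cN_*+\frac{h^2}{N_*},\qquad Q\,\Xi(q)=\frac\m2-a(1-a)\m .
$$
By (i) and $\Theta(0)=ak$, we have $\Xi(0)=(1+2w_*)a^2N_0k$. This proves (iv).
\end{proof}

The following lemma is the main estimate.

\begin{lma}\label{l-lower}
For every smooth $\phi$ with $\phi-1=O_1(|x|^{-\tau})$,
$$
\En_{w_*}(\phi)\ge\frac\m2+\frac{w_*}2A .
$$
\end{lma}

\begin{proof}
Let $Y=a\nabla N+h\hE$. Since $h(0)=0$, \eqref{e-divN} and \eqref{e-divE} give
$$
\Div Y=a\mu+\Theta'\gamma,\qquad \F(Y)=a\m+h(q)Q=\frac\m2 .
$$
We use the pointwise inequalities
\begin{gather*}
|\nabla\phi|^2\ge2\la Y,\nabla\phi\ra-|Y|^2,\qquad
\frac{\phi^2}{4N}\ge2\Theta'\phi-4(\Theta')^2N,\\
\frac{\phi^2}{2(1+w_*)N}\ge2a\phi-2(1+w_*)a^2N ,
\end{gather*}
and integrate them against the nonnegative measures $dV$, $\gamma$ and $\mu$ respectively. By \eqref{e-parts}, the terms linear in $\phi$ add up to $2\F(Y)=\m$. Thus
\begin{equation}\label{e-dual}
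\En_{w_*}(\phi)\ge\m-\mathcal C,
\end{equation}
where
$$
\mathcal C=\int|Y|^2dV+4\int(\Theta')^2N\,d\gamma+2(1+w_*)a^2\int N\,d\mu .
$$

We first remove the derivatives of $N$ from $\mathcal C$. By \eqref{e-parts},
\begin{align*}
\int|\nabla N|^2dV&=\m-\int N\,d\mu-\int N\,d\gamma,\\
\int h\la\hE,\nabla N\ra\,dV&=\Big(\frac12-a\Big)\m-\int(\Theta'-a)N\,d\gamma .
\end{align*}
Also $h^2|\hE|^2dV=h^2N^{-1}d\gamma$. Hence
\begin{equation}\label{e-C}
\mathcal C=a(1-a)\m+(1+2w_*)a^2\int N\,d\mu+\int\Big(cN+\frac{h^2}N\Big)d\gamma .
\end{equation}

If $N$ is replaced by $N_*$ in \eqref{e-C}, the right side becomes $\m/2$, by \eqref{e-totals} and Lemma \ref{l-model}(iv). Since
$$
\frac1N=\frac1{N_*}-\frac u{N_*^2}+\frac{u^2}{NN_*^2},
$$
we obtain
$$
\mathcal C-\frac\m2=(1+2w_*)a^2\int u\,d\mu+\int\Big(c-\frac{h^2}{N_*^2}\Big)u\,d\gamma+\int\frac{h^2}{N_*^2}\,u^2|\hE|^2dV .
$$

We estimate the three terms in turn. By Lemma \ref{l-identity}, the first equals $-(1+2w_*)a^2(A+D)$. For the second, write $u=(\ell-u^2)/(2N_*)$. The part containing $\ell$ integrates to zero by Lemma \ref{l-mean}. So by Lemma \ref{l-model}(iii),
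$$
\int\Big(c-\frac{h^2}{N_*^2}\Big)u\,d\gamma=\int\frac{h^2-cN_*^2}{2N_*^3}\,u^2d\gamma\le a^2D .
$$
The third term is at most $a^2A$, by Lemma \ref{l-model}(ii) and Lemma \ref{l-hardy}. Adding, and using $a>\frac12$, we find
$$
\mathcal C-\frac\m2\le-2w_*a^2(A+D)\le-\frac{w_*}2A .
$$
Together with \eqref{e-dual}, this proves the lemma.
\end{proof}

We are now in a position to prove the theorems.

\begin{proof}[Proof of Theorem \ref{t-shell}(I)]
By Lemma \ref{l-model}(i), $w_*>0$. Let $\phi$ be given by Lemma \ref{l-upper}.

Suppose $w_*\ge w$. Then $\En_{w_*}(\phi)\le\En_w(\phi)\le\m/2$, and Lemma \ref{l-lower} gives $A=0$. So $u\equiv0$, and $N$ is constant on $K$. The derivatives of a smooth function vanish almost everywhere on each of its level sets, so $\mu=0$. This contradicts $\mu(M)=kQ>0$.

Hence $w_*<w$. It follows that
$$
\frac\m2+\frac{w_*}2A\le\En_{w_*}(\phi)\le\frac{1+w}{1+w_*}\,\En_w(\phi)\le\frac{1+w}{1+w_*}\cdot\frac\m2 ,
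$$
which is \eqref{e-stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By \eqref{e-W0} and Lemma \ref{l-mean}, $N_0$ is well defined, $q$ and $N_0$ lie in $(0,1)$, and $N_0\le\max_\Sigma N$. Write
$$
m=\frac{\m}{R^{n-2}}=\frac12(1+q^2-N_0^2).
$$
Then $Q<\m$ if and only if $q<m$, that is, if and only if $N_0<1-q$.

(a) The right side of \eqref{e-main} is the smaller root $t_0$ of
$$
p(t)=(1+2w)t^2-2(1+w)t+1-q^2 .
$$
Since $p(1-q)=-2wq(1-q)<0$, we have $t_0<1-q$. This settles the case $Q\ge\m$. If $Q<\m$, then by \eqref{e-wstar},
\begin{equation}\label{e-p}
p(N_0)=2(w_*-w)N_0(1-N_0).
\end{equation}
This is negative by Theorem \ref{t-shell}(I), so $N_0>t_0$.

(b) When $w=1$, the equation $p(t_0)=0$ reads $q^2=3t_0^2-4t_0+1$. So $N_0>t_0$ is equivalent to
$$
m<\frac12(1+q^2-t_0^2)=(1-t_0)^2=\Big(\frac{1+\sqrt{1+3q^2}}3\Big)^2 .
$$
For $n=3$ this is \eqref{e-Andreasson}.

(c) We have $m^2-q^2=(m-q^2)^2-q^2N_0^2$. If $Q\ge\m$, it follows that $-N_0^2\le m^2-q^2\le0$. If $Q<\m$, then
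$$
0<m-q^2=(1+w_*)N_0(1-N_0)<(1+w)N_0 .
$$
In both cases $|m^2-q^2|\le(1+w)^2N_0^2$. Now divide by $m^2$ and use $m\ge\frac12(1-N_0^2)$.
\end{proof}

\section{Thin shells and sharpness of the bounds}

It was observed in \cite{A2} that equality in \eqref{e-Andreasson} is approached by thin shells. In this section we produce smooth shells that satisfy \eqref{e-energy}, for all $n$ and $w$. The precise form of Theorem \ref{t-shell}(II) is as follows.

\begin{thm}\label{t-sharp}
Let $w\ge1$, $0<q<1$ and $t_0<N_0<1-q$, where $t_0$ is the right side of \eqref{e-main}. Then there is a spherically symmetric static charged body on $\R^n$ with
$$
0\le\tr P\le(n-2)w\varrho,\qquad Q=q,\qquad \m=\frac12(1+q^2-N_0^2),
$$
such that $B$ is a ball and $\psi=q$ on $\p B$. In particular $R=1$.
\end{thm}

The proof requires a smoothing of corners in which all errors are small compared with the matter that is created. For $0<\epsilon<1$, let $\chi\ge0$ be a smooth even function of integral one, supported in $[-\epsilon,\epsilon]$ and nonincreasing on $[0,\infty)$. Let $\zeta$ be the convolution of $\chi$ with $\max(s,0)$. Then
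$$
\zeta''=\chi,\qquad 0\le\zeta'\le1,\qquad \zeta(s)-s=\zeta(-s),
$$
and $\zeta=0$ for $s\le-\epsilon$.

\begin{lma}\label{l-smooth}
Let $z_+$ and $z_-$ be smooth vector-valued functions, defined on intervals containing $[0,\epsilon]$ and $[-\epsilon,0]$ respectively, with $z_+(0)=z_-(0)$. Put $b=z_+'(0)-z_-'(0)$ and
$$
z(s)=z_+(\zeta(s))+z_-(s-\zeta(s))-z_+(0).
$$
Then $z=z_\pm$ where $\pm s\ge\epsilon$. For $0\le\pm s\le\epsilon$,
$$
|z-z_\pm|+|z'-z_\pm'|+|z''-z_\pm''-\chi b|\le C\epsilon\chi ,
$$
where $C$ depends only on the $C^3$ norms of $z_+$ on $[0,\epsilon]$ and of $z_-$ on $[-\epsilon,0]$.
\end{lma}

\begin{proof}
The first assertion is clear. We have
\begin{align*}
z'&=\zeta'z_+'(\zeta)+(1-\zeta')z_-'(s-\zeta),\\
z''&=\chi\big[z_+'(\zeta)-z_-'(s-\zeta)\big]+(\zeta')^2z_+''(\zeta)+(1-\zeta')^2z_-''(s-\zeta).
\end{align*}
For $|s|\le\epsilon$, the expression in square brackets is $b+O(\epsilon)$. On $[-\epsilon,0]$ the function $\chi$ is nondecreasing, so $\zeta'\le\epsilon\chi$ and $\zeta\le\epsilon\zeta'$. The estimate on $[-\epsilon,0]$ follows. On $[0,\epsilon]$ the same argument applies with $1-\zeta'$ and $\zeta-s$ in place of $\zeta'$ and $\zeta$.
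\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sharp}]
Let $m=\frac12(1+q^2-N_0^2)$, so that $m>q$, and define $w_*$ by \eqref{e-wstar}. We have $p(N_0)<0$, so $w_*<w$ by \eqref{e-p}. Also $w_*>0$, since $q<1-N_0$ gives $1-q^2-N_0^2>2N_0(1-N_0)$.

A triple $z=(r,N,\psi)$ of functions of $s$ describes data with metric $ds^2+r(s)^2h_0$. For such data, \eqref{e-scal} and \eqref{e-ein2} become
\begin{equation}\label{e-radial}
\begin{aligned}
16\pi\varrho&=-2(n-1)\frac{r''}r+(n-1)(n-2)\frac{1-(r')^2}{r^2}-\frac{n-1}{n-2}\frac{(\psi')^2}{N^2},\\
\frac{8\pi}{n-1}\big((n-2)\varrho+\tr P\big)&=\frac{N''}N+(n-1)\frac{r'N'}{rN}-\frac{(\psi')^2}{N^2}.
\end{aligned}
\end{equation}

Consider the solution \eqref{e-RN} with mass $m$ and charge $q$. Its lapse is at least $N_0$ for $r\ge1$, so it extends slightly inside $r=1$. For small $\epsilon$, write it as a triple $z_+(s)$, $s\ge0$, with the distance coordinate $s$ chosen so that $r=1$ at $s=\epsilon$. Let
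$$
z_-(s)=z_+(0)+(s,0,0)
$$
for $s\le0$, as long as its first component is nonnegative. This is a Euclidean ball on which $N$ and $\psi$ are constant. The first two components of $b=z_+'(0)-z_-'(0)$ are
$$
N_0-1+O(\epsilon)\qquad\text{and}\qquad(n-2)(m-q^2)+O(\epsilon).
$$

Let $z$ be given by Lemma \ref{l-smooth}. It defines smooth AF data on $\R^n$ with mass $m$ and charge $q$. The quantities $\varrho$, $P$ and $\dv E$ vanish for $|s|\ge\epsilon$. So this is a static charged body with $B=\{s\le\epsilon\}$, and $\psi=q$ on $\p B$.

On $|s|\le\epsilon$, the derivative $z'$ is bounded independently of $\epsilon$, and $z=(1,N_0,q)+O(\epsilon)$. The right sides of \eqref{e-radial} vanish for $z_+$ and for $z_-$. Hence Lemma \ref{l-smooth} gives
\begin{align*}
8\pi\varrho&=\chi\,\big[(n-1)(1-N_0)+O(\epsilon)\big],\\
8\pi\Big(\varrho+\frac{\tr P}{n-2}\Big)&=\chi\,\Big[(n-1)\frac{m-q^2}{N_0}+O(\epsilon)\Big].
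\end{align*}
Since $m-q^2=(1+w_*)N_0(1-N_0)$, we conclude that for small $\epsilon$,
$$
\varrho\ge0,\qquad \frac{\tr P}{n-2}=\big(w_*+O(\epsilon)\big)\varrho
$$
everywhere. As $0<w_*<w$, the theorem follows.
\end{proof}

\end{document}
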